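\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}
\newcommand{\qhd}{\Q\mathrm{HD}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorem0}{Theorem}
\theoremstyle{definition}
\newtheorem{example0}[theorem0]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Fundamental groups of Milnor fibres]{Fundamental groups of Milnor fibres beyond rational homology disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artal Bartolo and Wahl computed the fundamental group of the rational homology disk smoothings of the singularities $\mathcal B^3_2(p)$, $\mathcal C^3_2(p)$ and $\mathcal C^3_3(p)$. We remove the hypothesis on the Milnor number. Every Milnor fibre of the last two families has cyclic fundamental group, and for the first family there is always a cyclic subgroup of index at most $2$. In each case the order divides the one they found. More generally, we list all fundamental groups, modulo the central class of an orbit, for smoothings of negative weight of weighted homogeneous singularities with $\chi<e$. Under a condition on the graph the list covers all smoothings, and this includes every singularity that has a rational homology disk smoothing. An example with Milnor number $1$ shows that the bound $\chi<e$ is sharp.
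\end{abstract}
\maketitle

\section*{Introduction}

Consider a smoothing of a complex normal surface singularity $(X,0)$, with link $\Sigma$, Milnor fibre $M$ and Milnor number $\mu=b_2(M)$. One has $b_1(M)=0$ \cite{GS}, and $\pi_1(\Sigma)\to\pi_1(M)$ is onto because $M$ is Stein. When $\mu=0$ one speaks of a \emph{rational homology disk} ($\qhd$) smoothing. That case is now understood:
\begin{enumerate}
\item $X$ is weighted homogeneous \cite{BPSS,PS1}. Hence it lies in one of the families $\mathcal G$, $\mathcal W$, $\mathcal N$, $\mathcal M$, $\mathcal B^3_2$, $\mathcal C^3_2$, $\mathcal C^3_3$, $\mathcal A^4$, $\mathcal B^4$, $\mathcal C^4$ of \cite{SSW,BS}. The graphs are tabulated in \cite{PS2}.
\item $\pi_1(M)$ is abelian for the first four families and metacyclic for the last three \cite{F,W2,W4}.
\item By Artal Bartolo and Wahl \cite{AW}, $\pi_1(M)$ is $\Z/3(p+3)$ for $\mathcal C^3_2(p)$, it is $\Z/2(p+4)$ for $\mathcal C^3_3(p)$, and it is non-abelian of order $4(p+2)(p+3)$ for $\mathcal B^3_2(p)$.
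\end{enumerate}
These results say nothing about the other smoothings of the same singularities, whose groups need not be finite. Write
\[
\Delta(m_1,\dots,m_s)=\langle x_1,\dots,x_s\mid x_i^{m_i}=1,\ x_1\cdots x_s=1\rangle
\]
for the polygonal groups. The finite ones are the finite subgroups of $PGL(2,\C)$.

\begin{example0}\label{ex}
The graph with central weight $-3$ and arms $[4]$, $[2^q,q+4]$, $[2^q,3,2,q+3]$ is of type $\mathcal N$. The arms contract to $T$-singularities of indices $2,q+2,q+2$ \cite{KSB}. A general $\Q$-Gorenstein deformation of this partial resolution blows down to a smoothing of $X$. Van Kampen's theorem gives $\pi_1(M)=\Delta(2,q+2,q+2)$, which is infinite for $q\ge2$.
\end{example0}

Our first result extends (3) to all Milnor numbers.

\begin{theorem0}\label{thm:exc}
Let $M$ be the Milnor fibre of an arbitrary smoothing of $X$.
\begin{enumerate}
\item For $X=\mathcal C^3_2(p)$, $\pi_1(M)$ is cyclic of order dividing $3(p+3)$.
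\item For $X=\mathcal C^3_3(p)$, $\pi_1(M)$ is cyclic of order dividing $2(p+4)$.
\item For $X=\mathcal B^3_2(p)$, $\pi_1(M)$ has a cyclic subgroup of index at most $2$, and its order divides $4(p+2)(p+3)$.
\end{enumerate}
\end{theorem0}

The $\qhd$ smoothings attain these bounds. For the two $\mathcal C$ families our proof also recovers the result of \cite{AW}, without braid monodromy.

Now let $X$ be any weighted homogeneous singularity. Its star-shaped resolution has a central curve of genus $g$ and self-intersection $-b$. There are $k$ arms, with continued fractions $a_i/q_i$ read from the centre, and $k'$ of them have more than one curve. Put
\[
e=b-\sum \frac{q_i}{a_i}>0,\qquad \chi=2g-2+\sum\Bigl(1-\frac1{a_i}\Bigr).
\]
A general circle orbit in $\Sigma$ defines a central element $h\in\pi_1(M)$.

\begin{theorem0}\label{thm:main}
Assume $\chi<e$. Let $M$ be the Milnor fibre of a smoothing of negative weight or, if $b>4g-4+k+k'$, of any smoothing. Then $h$ has finite order, and $\pi_1(M)/\langle h\rangle$ is one of the following:
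\begin{itemize}
\item[(a)] a polygonal group;
\item[(b)] $Q_{4n}=\langle u,v\mid u^{2n}=1,\ v^2=u^n,\ vuv^{-1}=u^{-1}\rangle$ with $n\ge2$, or\\
$SD_{4n}=\langle u,v\mid u^{2n}=v^2=1,\ vuv=u^{n-1}\rangle$ with $n\ge 2$ even;
\item[(c)] $\Z/N\rtimes\Z/\nu$ with $\nu\in\{3,4,6\}$, where a generator of $\Z/\nu$ acts by a root modulo $N$ of the $\nu$-th cyclotomic polynomial.
\end{itemize}
If $\pi_1(M)$ is finite, it has a cyclic normal subgroup whose quotient is $\Al_4$, $\Sy_4$, $\Al_5$, or cyclic of order $1,2,3,4$ or $6$.

Conversely, each group in {\rm(a)--(c)} is $\pi_1(M)$, with $h=1$, for a smoothing of negative weight of some singularity with $\chi<e$.
\end{theorem0}

\begin{theorem0}\label{thm:qhd}
If $X$ has a $\qhd$ smoothing and is not a cyclic quotient, then Theorem~\ref{thm:main} applies to all its smoothings. If one of them has infinite $\pi_1(M)$, then $k=3$ and $\pi_1(M)\cong\Delta(m_1,m_2,m_3)$ with $m_i^2\mid a_i$.
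\end{theorem0}

The inequality in Theorem~\ref{thm:main} cannot be relaxed, even for rational singularities and $\mu=1$.

\begin{theorem0}\label{thm:sharp}
There is a rational weighted homogeneous singularity with $\chi=e$ and a smoothing of negative weight such that $\mu=1$ and $\pi_1(M)/\langle h\rangle$ contains $\Z^4$ with index $5$.
\end{theorem0}

The inequality $b>4g-4+k+k'$ holds whenever $2\chi<e$. When it fails, we have not been able to decide whether the assumption of negative weight is needed.

The condition $\chi<e$ is due to Wahl \cite{W3}, who used it to show that graded $\qhd$ smoothings can be given log-terminal total space. Our total spaces need not be log-terminal or $\Q$-Gorenstein. The idea of studying the fundamental group of the smooth locus of a surface through finite subgroups of the Cremona group is taken from Xu \cite{Xu}, who treated log del Pezzo surfaces. In our situation the stabilizers are cyclic, and we give a direct argument.

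The list in Theorem~\ref{thm:main} is obtained in \S\ref{s:pink} and \S\ref{s:finite}. Theorems~\ref{thm:exc} and~\ref{thm:qhd} are proved in \S\ref{s:comp}. The converse in Theorem~\ref{thm:main}, and Theorem~\ref{thm:sharp}, are proved in \S\ref{s:con}.

\section{The Pinkham method}\label{s:pink}

\subsection{The pair $(Z,C)$}
Write $X=\operatorname{Spec}\bigoplus_{n\ge0}H^0(C,\lfloor nD\rfloor)$, where $D=D_0-\sum(q_i/a_i)p_i$ and $D_0$ is integral of degree $b$. Put $\hat K=K_C+\sum(1-1/a_i)p_i$. Then $\deg D=e$ and $\deg\hat K=\chi$.

An \emph{axis} at a cyclic quotient point $\C^2/\mu_a$ is the image of a coordinate line, for some coordinates diagonalizing the action. A \emph{pair for $X$} is a projective surface $Z$ with cyclic quotient singularities, containing $C$ as an ample curve, such that $C$ is an axis at every singular point and $C|_C=D$. The singular points are then the $p_i$, of type $\frac1{a_i}(1,r_i)$ with $r_i=a_i-q_i$. By adjunction,
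\begin{equation}\label{adj}
C^2=e,\qquad K_Z\cdot C=\chi-e.
\end{equation}
By Pinkham \cite{P}, the Milnor fibre of a smoothing of negative weight has the homotopy type of $Z\setminus C$ for such a pair. We need two complements, the second of which is Pinkham's converse.

\begin{proposition}\label{pair}
\leavevmode
\begin{enumerate}
\item If $\chi<e$ and $b>4g-4+k+k'$, every Milnor fibre of $X$ has the homotopy type of $Z\setminus C$ for some pair.
\item Let $(Z,C)$ be a pair with $H^1(\OO_Z)=0$ and $H^1(C,\lfloor nD\rfloor)=0$ for $n\ge1$. Then $Z\setminus C$ is the Milnor fibre of a smoothing of negative weight. The second vanishing is automatic if $\chi<e$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\bar X=X\cup C$ be the $\C^*$-compactification. By duality, a non-zero functional on $H^2(\bar X,T(-\log C))$ gives a non-zero section of $\Omega^1(\log C)\otimes K$ on an orbifold neighbourhood of $C$. By the residue sequence, its leading term along $C$ yields a non-zero section of $\lfloor \hat K-jD\rfloor$ or of $\lfloor2\hat K-jD\rfloor$, for some $j\ge1$. Since $\chi<e$, all these divisors have negative degree, except perhaps $\lfloor2\hat K-D\rfloor$. That one has degree $4g-4+k+k'-b<0$.

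So $H^2=0$, and there is no local-to-global obstruction (cf.\ \cite[\S6]{W1}). The given smoothing extends to a deformation of $(\bar X,C)$ which is locally trivial along $C$. Its general fibre $(Z,C)$ is a pair with the same numerical invariants, which are all that we use. The complement $Z\setminus C$ is $M$ with a collar attached.

(2) Use the sequences $0\to\OO_Z((n-1)C)\to\OO_Z(nC)\to\OO_C(\lfloor nD\rfloor)\to0$. By induction, $H^1(Z,nC)=0$ for $n\ge0$. Let $R=\bigoplus H^0(Z,nC)$, and let $t\in R_1$ define $C$. Then $R/tR$ is the ring of $X$, and the fibre $t=1$ is $Z\setminus C$. Finally, $H^1(\lfloor nD\rfloor)$ is dual to $H^0(\lfloor\hat K-nD\rfloor)$, which vanishes if $\chi<ne$.
\end{proof}

\subsection{The group $G$}
Fix a pair with $\chi<e$, whose complement $M=Z\setminus C$ is a Milnor fibre. Let $Z^0$ be the smooth locus of $Z$. The element $h$ is a meridian of $C$, so
\[
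G:=\pi_1(M)/\langle h\rangle=\pi_1(Z^0).
\]
As $\pi_1(\Sigma)$ surjects onto $\pi_1(M)$, the group $\pi_1(C\cap Z^0)$ surjects onto $G$. A loop in $C$ around $p_i$ generates the local fundamental group of $Z$ at $p_i$. Let $x_i$ be its image in $G$, and let $l_i$ be the order of $x_i$, so that $l_i\mid a_i$. If $g=0$, we may take the $x_i$ to generate $G$, with $x_1\cdots x_k=1$.

The \emph{multiplicity} of a fibre of a map from $Z$ to a curve is the greatest common divisor of the multiplicities of its components.

\begin{proposition}\label{dich}
If $G$ is infinite, there is a morphism $Z\to\PP^1$ with general fibre $F\cong\PP^1$. One has $G=\Delta(m_1,\dots,m_s)$, where the $m_i$ are the multiplicities of the multiple fibres, and $h^{C\cdot F}=1$.
\end{proposition}

\begin{proof}
By \eqref{adj}, $K_Z$ is not pseudo-effective. The minimal model program gives a birational morphism $Z\to Z_1$, where $Z_1$ has quotient singularities and either $-K_{Z_1}$ is ample or $Z_1$ has a $\PP^1$-fibration. In the first case $\pi_1(Z_1^0)$ is finite \cite{GZ,KM}. It surjects onto $G$, because $Z_1^0$ minus finitely many points is open in $Z^0$.

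So $Z$ has a $\PP^1$-fibration, and the base is rational since $b_1(M)=0$. Removing finitely many fibres leaves a $\PP^1$-bundle, whose fundamental group is that of its base. Restoring a fibre component of multiplicity $c$ kills the $c$-th power of the corresponding loop. This gives $G$. The relation for $h$ comes from the punctured sphere $F\setminus C$.
\end{proof}

Now let $G$ be finite, and let $Z'\to Z$ be the finite cover extending the universal cover of $Z^0$. Over $p_i$ lie $|G|/l_i$ points of type $\frac1{a_i/l_i}(1,r_i)$. The class $K_{Z'}$ is the pull-back of $K_Z$. A resolution of $Z'$ is therefore ruled and simply connected, hence rational. We have shown:
\begin{itemize}
\item[$(*)$] $G$ acts on a projective rational surface $Z'$ with quotient singularities, freely off a finite set and with cyclic stabilizers, and $K_{Z'}$ is not pseudo-effective.
\end{itemize}

\begin{lemma}\label{cent}
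Suppose $G$ is finite.
\begin{enumerate}
\item Every non-trivial element of $G$ is conjugate to a power of some $x_i$.
\item The preimage in $\pi_1(M)$ of a cyclic subgroup of $G$ is cyclic.
\item The order $d$ of $h$ is finite, and $d^2$ divides the integer $s|G|e$, where $s=\operatorname{lcm}(a_i/l_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the holomorphic Lefschetz theorem, each element of $G$ has a fixed point on the minimal resolution of $Z'$, hence on $Z'$. This gives (1). The preimage of $\langle x_i\rangle$ is the image of the local group $\pi_1((\C\times\C^*)/\mu_{a_i})\cong\Z$, which gives (2).

The preimage $C'$ of $C$ is irreducible, and $\pi_1(Z'\setminus C')=\langle h\rangle$. A quotient $\Z/d$ of this group defines a cyclic cover totally ramified along $C'$, hence a Weil divisor $L$ with $dL\sim C'$. Since $sL$ is Cartier, $sL^2=s|G|e/d^2$ is a positive integer.
\end{proof}

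\section{The finite groups}\label{s:finite}

Together with Proposition~\ref{dich} and Lemma~\ref{cent}, the following result proves the direct part of Theorem~\ref{thm:main}.

\begin{theorem}\label{fin}
A finite group satisfying $(*)$ is of type {\rm(a)}, {\rm(b)} or {\rm(c)}.
\end{theorem}

We call such groups \emph{listed}. The groups $(\Z/3)^2$, $\Z/3\times\Sy_3$, and the Frobenius groups of orders $20$ and $21$ are of type (c). Every proper subgroup of $\Sy_5$ is listed. So is every group $\Z/3\rtimes P$ with $P$ cyclic of order dividing $4$. We write $V=(\Z/2)^2$ and $\omega=e^{2\pi i/3}$.

\subsection{Fixed curves}
Let $S$ be any smooth projective $G$-surface equivariantly birational to $Z'$. An irreducible curve on $S$ is \emph{fixed} if some non-trivial element fixes it pointwise. Property $(*)$ passes to subgroups, so the next lemma also applies to subgroups of $G$ and their models.

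\begin{lemma}
\leavevmode
\begin{itemize}
\item[(F1)] A fixed curve is rational, and its stabilizer is cyclic.
\item[(F2)] The stabilizer of a point is cyclic, or dihedral of order $2n$ with $n$ odd. In particular, an abelian subgroup with a fixed point is cyclic.
\item[(F3)] If $R$ is a smooth union of fixed curves, then $K_S+R$ is not pseudo-effective. In particular $R\not\sim-3K_S$.
\end{itemize}
\end{lemma}

\begin{proof}
A fixed curve is contracted to a point of $Z'$. So it is rational, and its stabilizer fixes that point. This is (F1).

The stabilizer of a point embeds in $GL(2,\C)$. If it contains a non-trivial scalar, blow up the point and apply (F1). Otherwise it embeds in $PGL(2,\C)$, and it contains no $V$, since every $V\subset GL(2,\C)$ contains $-1$. This gives (F2).

For (F3), take a common resolution $W$ of $S$ and $Z'$, and let $R_W$ be the strict transform of $R$. Since $R$ is smooth, $K_W+R_W$ is the pull-back of $K_S+R$ plus an effective divisor. It pushes forward to $K_{Z'}$, which is not pseudo-effective.
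\end{proof}

For instance, (F3) excludes the action on $\PP^2$ of the group $H_{18}$ generated by $\operatorname{diag}(1,\omega,\omega^2)$ and the permutation matrices. Indeed, the nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ are fixed, and they meet only in twelve triple points. After blowing these up, their union is smooth and equivalent to $-3K$.

By the equivariant minimal model program \cite{DI}, we may take $S$ to be a $G$-conic bundle, or a del Pezzo surface with invariant Picard number $1$.

\subsection{Conic bundles and tori}

\begin{lemma}\label{conic}
If $G$ preserves a pencil of rational curves, it is listed.
\end{lemma}

\begin{proof}
We may assume that $S\to\PP^1$ is a $G$-conic bundle. Let $U$ be the kernel of the action on the base. If $U=1$ we have type (a). Otherwise $U$ acts faithfully on a general fibre.

Suppose $U\supset V$. By (F2) there is no singular fibre and no negative section, so $S=\PP^1\times\PP^1$. A non-trivial element acting trivially on the second factor would fix a fibre pointwise. The stabilizer of that fibre contains $U$, contrary to (F1). So $G$ has type (a).

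Otherwise $U$ is cyclic, or dihedral of order twice an odd number. It then contains a cyclic subgroup $U_0\neq1$ which is normal in $G$. The horizontal part of the fixed locus of $U_0$ is $G$-invariant and has degree $2$ over the base. Assume $G$ is not cyclic. By (F1) this part consists of two sections, and their common stabilizer $A=\langle u\rangle$ is cyclic of index $2$.

The stabilizer of any fibre has type (a). For a singular fibre this follows from (F2). For a smooth fibre, either the stabilizer acts faithfully on it or (F1) applies. If $G/U$ is cyclic, then $G$ stabilizes a fibre and we are done. If not, then $U\subset A$, and $G/U$ is dihedral of order $2n\ge4$, with rotation subgroup $A/U$.

Let $v\notin A$. Then $v^2\in U$, and $\langle U,v\rangle$ stabilizes a fibre. The group $U$ acts on the normal bundles of the two sections by inverse faithful characters, so $v$ inverts $U$. If $|U|\ge3$, it follows that $\langle U,v\rangle$ is dihedral. Hence $v^2=1$ for all $v\notin A$, and $G$ is dihedral.

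If $|U|=2$, then $u$ has order $2n$, and $vuv^{-1}$ is $u^{-1}$ or $u^{n-1}$. In the first case $G$ is dihedral or $Q_{4n}$. In the second, $n$ is even and $(vu)^2=v^2u^n$. So one of $v,vu$ is an involution, and $G=SD_{4n}$.
\end{proof}

\begin{lemma}\label{torus}
Suppose $G$ acts birationally as a subgroup of $T\rtimes GL(2,\Z)$, where $T=(\C^*)^2$, and its image $\bar G\subset GL(2,\Z)$ does not have order $8$. Then $G$ is listed.
\end{lemma}

\begin{proof}
The group $A=G\cap T$ fixes a point of a smooth toric compactification, so it is cyclic. If $\bar G$ has exponent at most $2$, it preserves a sublattice of rank one, and Lemma~\ref{conic} applies. If $\bar G$ is cyclic of order $\nu\in\{3,4,6\}$, every lift of a generator has order $\nu$, and $G$ has type (c).

In the remaining cases $\bar G$ is dihedral of order $6$ or $12$. We may assume $\bar G\subset\Sy_3\times\{\pm1\}$, where $\Sy_3$ permutes the coordinates of $\PP^2\supset T$. If $A=1$ we have type (a). Otherwise, the $3$-cycle $c$ is a commutator in $\bar G$, so it centralizes the cyclic group $A$. Hence $A=\langle\operatorname{diag}(1,\omega,\omega^2)\rangle$. After conjugating by $T$, we have $c\in G$.

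If $\bar G\not\supset\Sy_3$, then $A$ is central and $G\cong\Z/3\times\Sy_3$. If $\bar G\supset\Sy_3$, choose an involution $t\cdot(12)\in G$ with $t\in T$. Being an involution forces $t=\operatorname{diag}(\alpha,\alpha^{-1},1)$, and normalizing $\langle A,c\rangle$ forces $\alpha^3=1$. Thus $t\in A$ and $G\supset H_{18}$, which was excluded.
\end{proof}

\subsection{Del Pezzo surfaces}
We finish the proof of Theorem~\ref{fin} by going through the degrees. Degree $7$ and the surface $\mathbb F_1$ have invariant Picard number at least $2$.

\emph{Degree $9$.} We use the classical list of finite subgroups of $PGL(3,\C)$ \cite[\S4]{DI}. An intransitive group fixes a point, so (F2) applies. An imprimitive group falls under Lemma~\ref{torus}. A primitive group contains $H_{18}$, or is one of $\Al_5$, $\Al_6$, $PSL(2,7)$. The last three contain $V$, which has a fixed point in $\PP^2$.

\emph{Degree $8$.} Here $S=\PP^1\times\PP^1$, and the subgroup $G_0$ preserving each ruling has index $2$. Its kernels on the two factors are conjugate in $G$. If they were non-trivial, their product would contain some $(\Z/\ell)^2$ with a fixed point. So $G_0$ acts faithfully on each factor, and we may assume $G_0\ne1$.

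If $G_0$ is cyclic or dihedral, it has a cyclic subgroup $A\neq1$ of index at most $2$ which is normal in $G$. (For $G_0=V$, use that $G$ is a $2$-group.) Then $G$ preserves the complement of the four lines through the fixed points of $A$, and Lemma~\ref{torus} applies with $|\bar G|\le4$.

Let $G_0$ be $\Al_4$, $\Sy_4$ or $\Al_5$. The fixed locus of an involution outside $G_0$ is an irreducible curve, so its centralizer is cyclic by (F1). Hence $G\to\operatorname{Aut}G_0$ is injective, and $G\ne\Sy_5$. This leaves $G=\Sy_4$.

\emph{Degree $6$.} Apply Lemma~\ref{torus}.

\emph{Degree $5$.} Here $G\subset\Sy_5$. Equality is impossible, since the action of $\Sy_4\supset V$ descends to $\PP^2$.

\emph{Degree $4$.} Write $S=\{\sum y_i^2=\sum\lambda_iy_i^2=0\}\subset\PP^4$. The kernel $U$ of the action of $G$ on this pencil of quadrics consists of sign changes. Changing one sign fixes an elliptic curve. So each non-trivial element of $U$ changes a pair of signs, and no two such pairs are disjoint. Thus $|U|\le2$, or $U=V$ is given by the pairs in a triple of indices.

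If $U=1$ we have type (a). Otherwise $G$ preserves a set of three singular quadrics, so $G/U\subset\Sy_3$. If $|U|=2$, then $G$ is cyclic, dihedral or $Q_{12}$. If $U=V$, then $G/U$ acts faithfully on $U$, and $G$ embeds in $\Sy_4$.

\emph{Degree $3$.} By (F1), $G$ contains no homology of $\PP^3$, since a homology fixes a smooth plane cubic. By \cite[Theorem 9.5.8]{D}, $\operatorname{Aut}S$ is of type (a), or $\Sy_5$, or $H_{27}\rtimes P$ with $P$ cyclic of order $2$ or $4$, or $S$ is the Fermat cubic. The group $\Sy_5$ contains homologies, so $G$ is a proper subgroup. The centre of the Heisenberg group $H_{27}$ is generated by a homology, so $|G\cap H_{27}|\le3$ and $G$ is listed.

For the Fermat cubic $\sum y_i^3=0$, one has $\operatorname{Aut}S=B\rtimes\Sy_4$ with $B=\mathbb F_3^4/\langle(1,1,1,1)\rangle$. Put $A=G\cap B$, so $A\ne B$. An involution lying over a transposition is a homology, so $G/A$ contains no transposition. If $A=1$ we have type (a). Otherwise $G/A$ is cyclic or the normal subgroup $V$ of $\Sy_4$, because $\Al_4$ acts irreducibly on $B$.

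Suppose $|A|=3$. If $G/A$ is cyclic, $G$ is listed. If $G/A=V$, then $G$ is dihedral, as $V$ fixes no non-zero vector of $B$.

Suppose $|A|=9$. Since $A$ contains no homology, after reordering it is the kernel of the linear form $(1,1,-1,-1)$. If $(12)(34)\notin G/A$, then $G$ is $(\Z/3)^2$ or $\Z/3\times\Sy_3$. Otherwise, after a diagonal conjugation, $(12)(34)\in G$. Then the nine lines $y_1=-\omega^iy_2,\ y_3=-\omega^jy_4$ are fixed. They form the divisor $y_1^3+y_2^3=0$ and meet only in six ordinary triple points. Blowing these up contradicts (F3).

\emph{Degree $2$.} Write $S$ as $w^2=f(x,y,z)$, so that $\operatorname{Aut}S=\{\gamma\in GL(3,\C):f\circ\gamma=f\}/\pm1$. By (F1) the Geiser involution is not in $G$, so $G$ acts faithfully on the quartic $f=0$. In suitable coordinates, an involution of $G$ is $\operatorname{diag}(1,1,-1)$ or $i\operatorname{diag}(1,1,-1)$. The first fixes the elliptic curve $z=0$, so it is excluded. The second has $\det^2=-1$, and it fixes exactly the four points $z=w=0$.

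Hence the character $\det^2$ of $G$ has kernel of odd order. So $G=O\rtimes P$, where $|O|$ is odd and $P$ is a cyclic $2$-group. The automorphism group of a smooth plane quartic has order with odd part $1$ or $3$, unless it is $\Z/9$ or $PSL(2,7)$ \cite[Theorem 6.5.2]{D}. Therefore, if $|O|\ne3$, then $G$ is cyclic or Frobenius of order $21$.

It remains to treat $|O|=3$ and $|P|>4$. The involution of $P$ is then central, so $O$ permutes its four fixed points. It does not fix them all, or it would fix the elliptic curve $z=0$. So it fixes exactly one. This point is fixed by $G$, and (F2) applies.

\emph{Degree $1$.} The base point of $|-K_S|$ is fixed by $G$, and (F2) applies. \qed

\section{Singularities with a $\qhd$ smoothing}\label{s:comp}

\subsection{Infinite groups}

\begin{proof}[Proof of Theorem~\ref{thm:qhd}]
The graphs in question have $g=0$ and $(k,b)=(3,4)$, $(3,3)$, $(3,2)$ or $(4,3)$, and always $k'\le b-k+2$ \cite[Tables 1 and 2]{PS2}. So $b>k+k'-4$, and
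\[
e-\chi=b-k+2-\sum\frac{q_i-1}{a_i}>0.
\]
Thus Theorem~\ref{thm:main} applies to every smoothing.

Suppose $\pi_1(M)$ is infinite. Then $G$ is infinite, and we have the fibration of Proposition~\ref{dich}. Consider a fibre of multiplicity $m>1$. Its pull-back $\tilde F$ to the minimal resolution has a component of multiplicity one, so the fibre contains a singular point of $Z$. If all its singular points are Du Val, then $m=2$, because $K_Z$ is Cartier along it and $K_Z\cdot F=-2$.

We claim that $m^2\mid a_i$ if $p_i$ is the only singular point on the fibre. Write $\tilde F=mB+\sum c_jE_j$, where $B$ is integral and the $E_j$ are the exceptional curves. Some $c_j$ equals $1$. The class $\tilde F/m-B$ therefore generates an integral overlattice of index $m$ of $\bigoplus\Z E_j$. The latter has determinant $\pm a_i$, and the claim follows.

If $k=4$, three of the $p_i$ are Du Val, of orders $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. So at most one multiplicity exceeds $2$. As $G$ is infinite, there are four multiple fibres, each with one singular point. This contradicts the claim.

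So $k=3$, and there are three multiple fibres, with $m_i^2\mid a_i$ and $\sum1/m_i\le1$. It remains to prove that $C\to\PP^1$ has degree $n=1$, since then $h=1$. On the $i$-th multiple fibre, each point of $C$ other than $p_i$ has ramification index divisible by $m_i$. Counting the points of $C$ on the three fibres, the Hurwitz formula gives
\[
n+2\le\sum_{i=1}^3\Bigl(1+\frac{n-1}{m_i}\Bigr)\le n+2.
\]
So there is no other branching, and the indices on the $i$-th fibre are $1$ or $m_i$. Thus the monodromy is a transitive action of $G=\Delta(m_1,m_2,m_3)$ on $n$ points. The image of $\pi_1(C\cap Z^0)$ fixes one of these points. That image is all of $G$, so $n=1$.
\end{proof}

\subsection{The order of $G$}
For a point of type $\frac1a(1,r)$, let $n$ be the number of exceptional curves and $K$ the canonical cycle on the minimal resolution. Put
\[
c(a,r)=\tfrac1{12}\bigl(K^2+n+1-\tfrac1a\bigr),\qquad
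\delta(a,r,l)=c(a,r)-\tfrac1l\,c(a/l,r)\quad(l\mid a).
\]
On a surface with such points, Noether's formula reads $\chi(\OO)=\frac1{12}(K^2+e_{\rm orb})+\sum c$, where $e_{\rm orb}$ is the orbifold Euler number. The first term is multiplicative in covers which are unramified off a finite set. Applied to $Z'\to Z$, this gives the following.

\begin{proposition}\label{order}
If $G$ is finite, then $\dfrac1{|G|}=1-\sum_i\delta(a_i,r_i,l_i)$.
\end{proposition}

\begin{lemma}\label{delta}
With congruences taken modulo $a$,
\[
\delta(a,r,l)=\begin{cases}
\frac a{12}(1-l^{-2})& r\equiv-1,\\
\frac13(1-l^{-1})& r^2-r+1\equiv0,\\
\frac14(1-l^{-1})& r^2+1\equiv0,\\
\frac12(1-l^{-1})-\frac16(1-j^{-2})& a=2m^2,\ r=2m+1,
\end{cases}
\]
where $j=2m/\gcd(2m,a/l)$.
\end{lemma}

\begin{proof}
Directly, $c(a,-1)=(a-1/a)/12$. Next let $\mu_a$ act on $\PP^2$ with weights $(0,1,r)$. If $r^2-r+1\equiv0$, the quotient has three points of type $\frac1a(1,r)$, and Noether's formula gives $3c(a,r)=1-1/a$. In the same way, the action on $\PP^1\times\PP^1$ with weights $(1,r)$ gives
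\[
c(a,r)+c(a,-r)=\tfrac12(1-1/a).
\]
If $r^2\equiv-1$, the two summands are equal.

If $(r-1)^2\equiv0$, put $\lambda=\gcd(r-1,a)$. Then $\frac1a(1,-r)$ is a $T$-singularity, with $K^2+n+1=\lambda^2/a$ \cite{KSB,LW}. Hence $c(a,r)=\frac12-(5+\lambda^2)/(12a)$.

Each of these congruences persists modulo $a/l$. Substitution gives the four formulas.
\end{proof}

\subsection{The families $\mathcal C^3_3(p)$ and $\mathcal C^3_2(p)$}
The three families of Theorem~\ref{thm:exc} have $b=2$ and $q_1=q_2=1$. Their other invariants are as follows, with $m=p+2$.
\[
\begin{array}{c|c|c|c}
&(a_1,a_2,a_3)&r_3&|H_1(\Sigma)|\\\hline
\mathcal C^3_3(p)&(2,6,m^2+m+1)&m+1&4(p+4)^2\\
\mathcal C^3_2(p)&(3,6,m^2+1)&m&9(p+3)^2\\
\mathcal B^3_2(p)&(4,4,2m^2)&2m+1&16(p+3)^2
\end{array}
\]
In each case $\pi_1(M)$ is finite, by Theorem~\ref{thm:qhd}. Recall that $|H_1(M)|^2$ divides $|H_1(\Sigma)|$, with equality if $\mu=0$ \cite{LW}. By Lemma~\ref{cent}(2), Theorem~\ref{thm:exc} therefore holds whenever $G$ is cyclic.

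Assume from now on that $G$ is not cyclic. Any two of the $x_i$ generate $G$, so all $l_i>1$. Put $N=l_3$ and $\iota=|G|/N\ge2$.

For $\mathcal C^3_3(p)$ we have $l_1=2$, and Proposition~\ref{order} becomes
\[
\frac1{|G|}=\frac1{24}+\frac1{2l_2^2}+\frac1{3N}.
\]
So $\iota=2$ and $1/N=1/4+3/l_2^2$. As $N>1$ and $l_2\mid6$, this forces $l_2=6$ and $N=3$. Then $|G|=l_2$, so $G$ is cyclic, a contradiction.

For $\mathcal C^3_2(p)$ we have $l_1=3$, and
\[
\frac1{|G|}=\frac1{36}+\frac1{2l_2^2}+\frac1{4N}.
\]
So $\iota$ is $2$ or $3$. For $l_2=2$ we get $|G|=18(4-\iota)/11$, which is not an integer. For $l_2=3$ or $6$ we get $|G|=l_2(4-\iota)$. If $\iota=3$, then $G$ is cyclic. If $\iota=2$, then $N=l_2$ is divisible by $3$, whereas $N\mid m^2+1$. This proves parts (1) and (2) of Theorem~\ref{thm:exc}.

\subsection{The family $\mathcal B^3_2(p)$}
Now $l_1,l_2\in\{2,4\}$, and we may assume $l_1\le l_2$. With $j$ as in Lemma~\ref{delta},
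\[
0\le\frac1{2N}-\frac1{|G|}=\frac1{6j^2}-\frac1{3l_1^2}-\frac1{3l_2^2}.
\]
If the right side is positive, then $j=1$ and its value is $1/16$ or $1/8$. So $\iota=16/(8-N)$ or $8/(4-N)$, and $(l_1,l_2,N;|G|)$ is one of
\[
(2,4,4;16),\quad(2,4,6;48),\quad(2,4,7;112),\quad(4,4,3;24),\quad(4,4,2;8).
\]
We exclude these by Lemma~\ref{cent}(1) and Theorem~\ref{fin}. A listed group of order $16$, $48$ or $112$ has an element of order at least $8$. The only listed group of order $24$ with all element orders at most $4$ is $\Sy_4$, and its transpositions are not powers of elements of order $3$ or $4$. In the last case $G=\Z/4\times\Z/2$, which is not a union of three cyclic subgroups.

Hence $|G|=2N$. By Lemma~\ref{cent}(2), $\pi_1(M)$ has a cyclic subgroup of index $2$. There are two possibilities: either $l_1=l_2=2$, $j=1$ and $N\mid m$, or $l_1=l_2=4$, $j=2$ and $N\mid2m$. In both, $|G|$ divides $4m$ and $s=\operatorname{lcm}(a_i/l_i)=2m^2/N$. Since $e=(m+1)^2/(2m^2)$, we find $s|G|e=2(m+1)^2$. By Lemma~\ref{cent}(3), the order of $h$ divides $m+1$. So $|\pi_1(M)|$ divides $4m(m+1)$, and Theorem~\ref{thm:exc} is proved. \qed

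\section{Constructions}\label{s:con}

\subsection{Realization of the groups}
The link of an axis has a class in $H_1(Z^0)$, which we call the class of the axis. At a Du Val point the two axes have opposite classes, since their union is a Cartier divisor.

\begin{lemma}\label{real}
Let $Z$ be a projective rational surface with cyclic quotient singularities and $K_Z$ not pseudo-effective. Suppose one can choose an axis at each non-Du Val singular point, and at some of the Du Val points, so that their classes add up to $0$. Then $\pi_1(Z^0)$ is $\pi_1(M)$, with $h=1$, for a smoothing of negative weight with $\chi<e$.
\end{lemma}

\begin{proof}
At each remaining Du Val point $\C^2/\mu_a$, replace $\C^2$ by its weighted blow-up with weights $(1,a)$. The group $\mu_a$ acts faithfully on the exceptional curve, so $\pi_1(Z^0)$ does not change. The canonical class is still not pseudo-effective. The two old axes become axes at the two new singular points, and their classes cancel. So we may assume that an axis is chosen at every singular point.

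Let $\Sigma_p$ be the link of a singular point $p$. As $Z$ is rational, there is an exact sequence
\[
\operatorname{Cl}(Z)=H_2(Z)\to\bigoplus_p\operatorname{Cl}(Z,p)=\bigoplus_pH_1(\Sigma_p)\to H_1(Z^0).
\]
Hence some Weil divisor $B$ has the local classes of the chosen axes. Take $H$ very ample with $K_Z\cdot H<0$. For $n\gg0$ the sheaf $\OO_Z(B+nH)$ is globally generated. A general member $C$ of $|B+nH|$ is then a smooth ample curve, and an axis at each singular point.

Blow up a general point of $C$. For $n\gg0$ the strict transform is ample and has negative canonical degree. The exceptional curve meets it once, so $h=1$. Now apply \eqref{adj} and Proposition~\ref{pair}(2).
\end{proof}

We apply the lemma to each type. This proves the converse in Theorem~\ref{thm:main}.

\emph{Type} (a). Start from $\PP^1\times\PP^1$. For each $i$, blow up one fibre to the chain $[m_i,1,2^{m_i-1}]$, and contract all its curves except the $(-1)$-curve. The new fibre has multiplicity $m_i$, so $\pi_1(Z^0)=\Delta(m_1,\dots,m_s)$. Its support is an axis at both of its singular points. The two classes cancel, because they bound an annulus.

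\emph{Type} (b). In the notation of \cite[\S1]{AW}, the $\qhd$ smoothing of $\mathcal B^3_2(n-2)$ has group $G_n=\langle S,T\rangle$. The subgroup $\langle h\rangle$ consists of the elements acting trivially on the central curve of the cover, and it equals $\langle S^{2n}\rangle$. The quotient is $Q_{4n}$. Apply Lemma~\ref{real} to the corresponding pair, with the axes given by $C$.

For $SD_{4n}$, let $\varepsilon$ be a primitive $2n$-th root of unity, and take
\begin{gather*}
Z'=\{zw=x^n+y^n\}\subset\PP(1,1,\tfrac n2,\tfrac n2),\\
u=(\varepsilon^2x,y,\varepsilon z,\varepsilon^{-1}w),\qquad v=(y,x,w,z).
\end{gather*}
The divisor $-K_{Z'}$ is ample, and the chart $y\neq0$ is smooth and simply connected. Consider the pencil of conics $x/y=t$. The group $\langle u\rangle$ acts faithfully on the members $t=0,\infty$ and fixes the two base points. The other elements exchange these two members, and also the two base points. On the remaining members, $u^n$ acts by $(z,w)\mapsto(-z,-w)$.

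The element $vu^i$ preserves the members $t=\pm\varepsilon^{-i}$. For $i$ even these are smooth, and their stabilizer $V$ acts faithfully on them. For $i$ odd they are nodal, and $vu^i$ has order $4$ and exchanges the branches. So the action satisfies $(*)$, and $Z=Z'/SD_{4n}$ has $\pi_1(Z^0)=SD_{4n}$.

Apart from the image of the base points, $Z$ has only Du Val points. Among them are an $A_1$ with axis class $[v]$ and an $A_3$ with axis classes $\pm[vu]$. The order of $[u]$ divides $\gcd(2n,n-2)$, hence $4$. An axis at the image of the base points therefore has class $\pm[u]=\pm[vu]+[v]$, and the lemma applies.

\emph{Type} (c). Let $\zeta$ be a primitive $\nu$-th root of unity, and put $R=\Z[\zeta]$ and $T=R\otimes\C^*$. Let $Z'$ be the smooth toric del Pezzo surface whose rays are spanned by the powers of $\zeta$. If $\rho$ is the given root modulo $N$, put $I=(N,\zeta-\rho)$ and $A=I^{-1}/R\subset T$. Then $A\cong R/I=\Z/N$, and our group is $G=A\rtimes\langle\zeta\rangle$.

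Since $R/I$ is cyclic, no integer greater than $1$ divides $I$. So $A$ acts faithfully on each boundary curve. Elements outside $A$ fix no boundary point. Stabilizers of points of $T$ embed in $\langle\zeta\rangle\subset SL(2,\Z)$. Thus $Z=Z'/G$ has $\pi_1(Z^0)=G$ and cyclic quotient singularities, all Du Val except perhaps the image of the toric fixed points.

An axis at that point has class $[t]$ for some $t\in A$. If $[t]=0$ we are done. Otherwise $\zeta$ and $t\zeta$ are not conjugate, and their fixed points in $T$ lie over distinct Du Val points. The axes there have classes $\pm[\zeta]$ and $\pm[t\zeta]$. Since $[t]+[\zeta]-[t\zeta]=0$, the lemma applies. \qed

\subsection{The regular pentagon}
The surface $Z$ below is a log Enriques surface of index $5$ with abelian canonical cover, as studied in \cite{Zh}. What we need in addition is a suitable rational curve on it.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
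Let $L_1,\dots,L_5\subset\PP^2$ be the sides of a regular pentagon with centre $O$. Let $F_i$ be the perpendicular bisector of $L_i$. By symmetry, $F_i$ passes through $O$, $L_{i-1}\cap L_{i+1}$ and $L_{i-2}\cap L_{i+2}$. Blow up $O$ and the ten points $L_i\cap L_j$. The strict transforms form five disjoint chains $L_i+F_i$, with $L_i^2=-3$ and $F_i^2=-2$, and
\[
5K+2\sum L_i+\sum F_i\sim0.
\]
Contracting the chains gives a surface $Z$ with five points of type $\frac15(1,2)$ and $5K_Z\sim0$. The Euler number of $Z^0$ is $14-15=-1$.

Each singular point has index $5$. So the canonical cover is smooth of degree $5$, with trivial canonical class and Euler number $-5+5=0$. It is therefore an abelian surface, and $\pi_1(Z^0)$ contains $\Z^4$ with index $5$.

Let $C\subset Z$ be the image of a general line through $O$. It is an axis at all five points, and $C^2=5\cdot\frac25=2$. Every curve on $Z$ either dominates the pencil of lines through $O$ or passes through a singular point. So every curve meets $C$, and $C$ is ample.

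The corresponding singularity has central weight $-5$ and five arms $[2,3]$, so $\chi=e=2$. For $n\ge0$ one has $\deg\lfloor nD\rfloor=5\lfloor2n/5\rfloor\ge0$, hence $H^1(C,\lfloor nD\rfloor)=0$. Thus the singularity is rational, and Proposition~\ref{pair}(2) applies. Finally, $M=Z\setminus C$ has Euler number $-1-(-3)=2$, so $\mu=1$.
\end{proof}

\end{document}
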